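\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[vlined]{algorithm2e}
\newcommand{\eps}{\varepsilon}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\hcr}{\mathrm{hcr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Crossing Minimization in Homotopic Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is drawn on a surface, or in the plane among obstacles, and may be deformed continuously. How few crossings can be reached? For a cycle the answer is the geometric intersection number of a curve, and in a disk it is the crossing number of a graph.

We give a polynomial-time approximation algorithm for arbitrary graphs on arbitrary orientable surfaces with boundary. On an input of size $N$, it finds a homotopic drawing with at most $(\mathrm{OPT}+\sum_v\deg^2v)\log^{O(1)}N$ crossings. The surface is part of the input, and the bound has no further dependence on its genus or on the number of obstacles. We also give a constant-factor approximation for crossing minimization in perturbed drawings when the map is simplicial and has no spurs, and the graph has no leaves. This addresses a question of Fulek and T\'oth.
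\keywords{crossing number \and homotopy \and map approximation}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $H$ be a graph with a rotation system, whose vertices and edges are called \textbf{clusters} and \textbf{pipes}. Its \textbf{thickening} $\HH$ has a disk for each cluster and a rectangle for each pipe. Every compact orientable surface with nonempty boundary arises in this way. Let $\lambda:G\to H$ map the vertices of a multigraph $G$ to clusters and its edges to walks, and let $N$ be the total size of $G$, $H$, and these walks.

Two crossing minimization problems come with $\lambda$. A \textbf{perturbation} of $\lambda$ is a drawing of $G$ on $\HH$ in which each vertex lies in its prescribed disk and each edge passes through its prescribed rectangles. The least number of crossings in a perturbation is $\crn_1(\lambda)$. A \textbf{homotopic drawing} is any drawing of $G$ on $\HH$ that is homotopic to $\lambda$, so the vertices may slide along the surface. The least number of crossings in a homotopic drawing, self-crossings of edges included, is $\hcr(\lambda)$.

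Fulek and T\'oth~\cite{FT} compute $\crn_1(\lambda)$ when $G$ is a cycle and $\lambda$ is simplicial and has no \textbf{spurs}, that is, no two edges at a vertex use the same pipe. In this case $\crn_1(\lambda)=\hcr(\lambda)$, the geometric self-intersection number of a closed curve. At the other extreme, if $H$ is a point, then both numbers equal the crossing number of $G$, which is NP-hard to compute~\cite{GJ}.

Our main result imposes no condition on $G$, $H$, or $\lambda$.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given $\lambda:G\to H$, returns a drawing of $G$ on $\HH$ that is homotopic to $\lambda$ and, with high probability, has
\[
O(\log^{20}N)\cdot\Big(\hcr(\lambda)+\sum_{v\in V(G)}\deg^2 v\Big)
\]
crossings.
\end{theorem}

For $n$-vertex graphs of bounded degree, this is a polylogarithmic approximation of $\hcr(\lambda)+n$. It is the form of guarantee that Leighton and Rao~\cite{LR} obtained in the plane, and it now holds in every homotopy class on every such surface. We have not tried to optimize the exponent.

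Fulek and T\'oth close their paper by asking whether optimal perturbations can be found for general graphs when $\lambda$ has no spurs and the preimage of each cluster is planar, or edgeless. In the edgeless case, one ingredient of Theorem~\ref{thm:main} gives a constant factor, with no additive term, for all graphs without leaves.

\begin{theorem}\label{thm:spur}
There is a polynomial-time algorithm that, given a graph $G$ of minimum degree at least two and a simplicial map $\lambda:G\to H$ without spurs, returns a perturbation with $O(\crn_1(\lambda))$ crossings.
\end{theorem}

If $\gamma$ draws $H$ in the plane, then the perturbation crossing number $\crn(\gamma\circ\lambda)$ is the sum of $\crn_1(\lambda)$ and a term that is easy to compute~\cite[Eq.~(1)]{FT}. So Theorem~\ref{thm:spur} approximates that number as well.

\head{Related previous work.}
Crossing minimization in a homotopy class is well understood for curves~\cite{DL,Du,HS}. For graphs, there are polynomial-time algorithms that decide whether $\crn_1(\lambda)=0$~\cite{AFT,FK} and whether $\hcr(\lambda)=0$~\cite{CDD}. We know of no earlier approximation algorithm for $\hcr$ on general surfaces. Perturbations of disjoint paths are studied as metro-line crossing minimization, which is NP-hard~\cite{FP}. When $\HH$ is a disk and the degrees are bounded, more is known: the exponent can be made small~\cite{BL,EGS,LR}, and a subpolynomial ratio is possible without an additive term~\cite{CT}.

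Several of our tools are borrowed. Recursive cutting comes from~\cite{BL}, lower bounds by routing from~\cite{Le}, and decomposition into well-linked parts from~\cite{CKS,Ra}. We grow balls as in~\cite{LR}; for a use of this technique in graphs with labeled edges, see~\cite{GT}. We place vertices at points of large Tukey depth~\cite{Tuk} for a measure on the circle at infinity, in the spirit of the conformal barycenter~\cite{DE}.

\head{Organization.}
Sec.~\ref{sec:prelim} sets up a hyperbolic model of $\HH$ and a lemma on random chords. Sec.~\ref{sec:main} proves Theorem~\ref{thm:main}, Sec.~\ref{sec:spur} proves Theorem~\ref{thm:spur}, and Sec.~\ref{sec:con} lists what remains open. Two technical proofs are deferred to the Appendix.

\section{Preliminaries}
\label{sec:prelim}

We assume that $H$ is connected and that $G$ has no isolated vertices. We write ``poly'' for $N^{O(1)}$, and $L$ for a sufficiently large constant multiple of $\log N$.

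\head{The Hyperbolic Model.}
Attach two unused loops to every cluster, with the ends of each loop consecutive in the rotation. This only makes holes next to the boundary of $\HH$, so it changes neither problem. Replace each cluster of degree $d$ by an ideal $d$-gon made of $d-2$ ideal triangles, and glue all triangles with zero shear, joining the polygons as the pipes prescribe. The interior of $\HH$ becomes $\DD/\Pi$, where $\DD$ is the hyperbolic plane and $\Pi<\mathrm{PSL}_2(\mathbb Z)$ is a free group. The lifted polygons tile $\DD$, and the dual tree $\tilde H$ is the universal cover of $H$. We use the Klein model, in which geodesics are chords of the unit circle. The following facts are standard.
\begin{itemize}
\item[(F1)] The polygons of a finite subtree of $\tilde H$ have a convex union. Each end of $\tilde H$ converges to a point of the circle, and at most two ends converge to the same point.
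\item[(F2)] Pairwise commuting elements of $\Pi$ generate a cyclic group. Two noncommuting elements freely generate a free group. Each $c\neq1$ lies in a unique maximal cyclic subgroup.
\item[(F3)] Each $c\ne1$ is either parabolic or has an axis, and lies in a one-parameter group $\{c^t\}$. Geodesics and orbits of such groups are circular arcs in the Poincar\'e model, so two distinct ones meet at most twice. Distinct orbits of the same group are disjoint.
\end{itemize}

The map $\lambda$ lifts to $\tilde G\to\tilde H$, where $\Pi$ acts freely on $\tilde G$ with quotient $G$. A \textbf{gauge} is a choice of a lift $\tilde v$ of each vertex $v$. An edge from $u$ to $v$ has \textbf{label} $g\in\Pi$ if its lift at $\tilde u$ ends at $g\tilde v$. Labels multiply along walks. A drawing is homotopic to $\lambda$ if and only if its vertices have lifts that yield the same labels.

\head{Depth.}
Let $\mu$ be a probability measure on the circle. The \textbf{depth} of a point $q\in\DD$ is the least measure of a closed halfplane containing $q$. We call $q$ \textbf{deep} for $\mu$ if its depth is at least $1/24$. The points of depth at least any given value form a convex set. A \textbf{$\mu$-chord} joins two independent samples from $\mu$.

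\begin{lemma}\label{lem:chord}
There is a constant $p_0>0$ with the following property. If $\mu$ has no atoms and some point is deep for both $\mu$ and $\mu'$, then a $\mu$-chord and an independent $\mu'$-chord have four distinct, alternating endpoints with probability at least $p_0$.
\end{lemma}
\begin{proof}
Partition the circle into arcs $I_1,\dots,I_{100}$ of $\mu$-measure $1/100$, and choose $j$ with $\mu'(I_j)\ge1/100$. The arc $J=I_{j-1}\cup I_j\cup I_{j+1}$ has $\mu$-measure less than $1/24$, so the closed halfplane that cuts it off misses the deep point. Hence some closed halfplane contains that point and misses $J$, and the complement of $J$ has $\mu'$-measure at least $1/24$. The endpoints alternate whenever the first chord joins $I_{j-1}$ to $I_{j+1}$ and the second joins $I_j$ to the complement of $J$. \qed
\end{proof}

Suppose five points cut the circle into arcs of measure at least $\eta$. Then every point of the \textbf{inner pentagon}, bounded by their diagonals, has depth at least $\eta$. Indeed, a closed halfplane that contains such a point contains two of the five points.

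\head{Trails and Load.}
For the analysis of Theorem~\ref{thm:main}, fix an optimal homotopic drawing $D$. Its \textbf{nodes} are its vertices and its crossings, the latter of degree four. There are poly many nodes. For a subgraph $X$, let $b(X)$ be the sum of $\deg^2z$ over the vertices of $X$ and the crossings among its edges, with degrees taken in $D$. Thus
\[
b(G)=16\,\hcr(\lambda)+\textstyle\sum_v\deg^2v,
\]
and the values of $b$ on vertex-disjoint subgraphs sum to at most $b(G)$.

A \textbf{trail} is a curve that runs along $D$ and may switch edges at crossings. A family of random trails has \textbf{load} at most $\kappa$ if every point other than a node is passed at most $\kappa$ times in expectation. Its nonconstant trails then visit each node $z$ at most $\kappa\deg z$ times in expectation.

\head{Linked Sets.}
A multiset $T$ of vertices of a connected graph is \textbf{$m$-linked} if two independent uniform elements of $T$ can be joined by a random walk that uses each edge at most $1/m$ times in expectation. We use the theorem of Leighton and Rao~\cite{LR} for product demands. It computes in polynomial time the largest such $m$ and, if $m$ is finite, a cut $(A,B)$ with $0<|T\cap A|\le|T|/2$ and at most $O(L)\cdot m\,|T\cap A|/|T|$ edges.

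\section{Arbitrary Maps}
\label{sec:main}

We split $G$ into pieces that wind around a single closed curve, and draw each piece in a thin annulus. We merge pieces until every piece lies on many short closed walks with noncommuting labels. Random products of these labels define measures on the circle, and we put the annuli at deep points. By Lemma~\ref{lem:chord}, each resulting crossing forces two random trails in $D$ to meet with constant probability. A bound on the load of the trails then bounds the number of crossings.

\head{Pieces.}
A \textbf{piece} is a connected subgraph $X$ of $G$, not necessarily induced, in which the labels of the closed walks at a vertex form a cyclic group. Let $c$ generate the maximal cyclic subgroup containing this group, or let $c=1$ if the group is trivial. Choose a gauge on $X$ in which each edge has a label $c^{w(e)}$ and
\[
\nu(X)=\textstyle\sum_{e\in E(X)}|w(e)|
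\]
is as small as possible. Thus $\nu(X)=0$ exactly when $c=1$. The \textbf{winding} $w(P)$ of a walk or trail $P$ in $X$ is the exponent of $c$ in its label.

Minimizing $\nu$ is dual to a circulation problem with unit capacities. By complementary slackness, $X$ has edge-disjoint directed cycles that cover all edges with $w\ne0$ and along which $w\ge0$. We call them the \textbf{tight cycles}. Obtain $X^\circ$ by subdividing each edge with $|w(e)|>1$ into $|w(e)|$ edges of winding one. The tails of the $\nu(X)$ directed edges of winding one in $X^\circ$ form the multiset of \textbf{marks}.

The \textbf{boundary} $\partial X$ consists of the half-edges of $G$ at vertices of $X$ that do not belong to $X$. We also view it as a multiset of vertices, and put $\delta(X)=|\partial X|$. Every connected subgraph of a piece is a piece.

Let $\eps=1/(8L)$, and let $\alpha$ be a sufficiently large constant multiple of $L^2$. A piece is \textbf{stable} if $\delta=0$, or if the following hold.
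\begin{itemize}
\item[(S1)] Either $\nu=0$ or $\nu\ge\eps\delta$.
\item[(S2)] The boundary is $(\delta/\alpha)$-linked in $X^\circ$.
\item[(S3)] If $\nu>0$, then there is a random path in $X^\circ$ whose start is uniform in $\partial X$, whose end is a uniform mark, and which uses each edge with probability at most $\alpha/\delta$.
\end{itemize}
Concatenating three paths shows that, in a stable piece with $\delta,\nu>0$,
\begin{equation}\label{eq:marks}
\text{the marks are $m$-linked for }m=\delta/(3\alpha)\le\nu .
\end{equation}

\begin{quote}\textsf{Stabilize}$(X)$.
If $X$ is stable, return it. Otherwise apply the first of the steps (1)--(3) that fits.
(1) If (S1) fails, delete all edges with $w\ne0$.
(2) If (S2) fails, delete the edges that meet the Leighton--Rao cut.
(3) If (S3) fails, delete the edges that meet a violated cut of the corresponding single-commodity flow problem.
(4) Recurse on the components.
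\end{quote}

\begin{lemma}\label{lem:stab}
\textsf{Stabilize}$(X)$ returns stable pieces that partition $V(X)$ and whose boundaries have total size at most $4\delta(X)$.
\end{lemma}

\head{Drawing a Piece.}
The restriction of $D$ to a piece $X$ lifts, without new crossings, to $\DD/\langle c\rangle$. This is an annulus if $c\ne1$. A simple closed curve in an annulus has winding $0$ or $\pm1$. So erasing loops from a closed trail of winding $k>0$ yields at least $k$ simple closed curves of winding one. We call them the \textbf{circles} of the trail. Together they pass each point at most as often as the trail does.

\begin{lemma}\label{lem:wind}
Let $T$ be an $m$-linked multiset of at least $0.9\nu$ marks, where $m\le\nu$. There is a random closed walk $Z$ in $X^\circ$ of load $O(1/m)$ whose winding is always at least $\nu/m$. It starts in $T$, at each element with probability at most $2/|T|$.
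\end{lemma}
\begin{proof}
Let $k=\lceil20\nu/m\rceil$. Start at a uniform mark $u$ and follow its tight cycle to the $k$-th next mark $u'$, which is also uniform. This walk has winding $k$ and load at most $k/\nu$. With probability at least $0.8$, both $u$ and $u'$ lie in $T$. In that case, return from $u'$ to $u$ through an independent uniform element of $T$. The return has load at most $2/m$, so its expected absolute winding is at most $2\nu/m$. Hence, with probability at least $0.6$, the return exists and has absolute winding at most $10\nu/m$. Condition on this event. \qed
\end{proof}

\begin{lemma}\label{lem:lower}
Let $X$ be a piece and let $T$ be $m$-linked in $X^\circ$.
{\rm(a)} If $T$ is a set of half-edges of $G$ and $m\le|T|$, then $m^2=O(b(X))$.
{\rm(b)} If $T$ consists of at least $0.9\nu$ marks and $m\le\nu$, then $m\nu=O(b(X))$.
\end{lemma}
\begin{proof}
(a) Choose five independent uniform elements of $T$ and join each pair by a random walk. This maps $K_5$ to the planar surface $\DD/\langle c\rangle$. By the Hanani--Tutte theorem~\cite{Tut}, one of the $15$ pairs of disjoint edges has intersecting images. So two independent walks share a node with probability at least $1/15$. Each visits a node $z$ with probability $O(\deg z/m)$, and thus $1/15\le O(b(X)/m^2)$.

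(b) Take independent walks $Z_1,Z_2,Z_3$ from Lemma~\ref{lem:wind}, and a uniformly random circle $C_i$ of each. Join their starting points pairwise by walks $P_{jk}$ of load $O(1/m)$. For $\{i,j,k\}=\{1,2,3\}$, put $W_i=Z_j\cup P_{jk}\cup Z_k$. Either two of the circles meet, or one of them separates the other two in the annulus. In both cases some $C_i$ shares a node with $W_i$. So for some fixed $i$ this happens with probability at least $1/3$. The two are independent, and they visit $z$ with probabilities $O(\deg z/\nu)$ and $O(\deg z/m)$. Thus $1/3\le O(b(X)/(m\nu))$. \qed
\end{proof}

Fix a radial segment of an annulus, called the \textbf{seam}. An \textbf{annular drawing} of $X$ is a drawing in the annulus in which each element of $\partial X$ is a \textbf{stub} that ends on the outer boundary. We require that every walk that is closed, or starts and ends with stubs, has algebraic intersection number with the seam equal to its winding. The \textbf{width} is the total number of times the seam is crossed.

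\begin{lemma}\label{lem:annulus}
For a stable piece $X$, one can find in polynomial time an annular drawing of width $O(L^3\nu(X))$ with $O(L^8b(X))$ crossings.
\end{lemma}
\begin{proof}
We use recursion. A piece without edges is drawn as a star.

\emph{Cutting.} Let $T$ be the marks if $\nu>0$, and the half-edges of $X$ otherwise. While some component of $X^\circ$ contains a part $T'$ of $T$ with $|T'|>0.9|T|$, compute the largest $m$ for which $T'$ is $m$-linked in that component. If $m>|T'|$, delete all edges that define $T$ and stop. Otherwise delete the Leighton--Rao cut.

Let $m_0$ be the largest value of $\min(m,|T'|)$ encountered. The smaller sides of the cuts are disjoint, so $O(Lm_0)$ edges are deleted. By Lemma~\ref{lem:lower}, $m_0(m_0+\nu)=O(b(X))$.

Delete the corresponding edges of $X$ and apply \textsf{Stabilize} to the components. The resulting pieces are the children of $X$. Their boundaries have total size $M=O(\delta+Lm_0)$. Lemma~\ref{lem:lower}, applied with (S2) and~\eqref{eq:marks}, gives $\delta(\delta+\nu)=O(\alpha^2b(X))$. Therefore
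\begin{equation}\label{eq:M}
M(M+\nu)=O(\alpha^2b(X)).
\end{equation}
In each child, $\nu$ drops by a factor of $0.9$, and once $\nu=0$, the number of edges does. So the recursion has depth $O(L)$. The values of $\nu$ on the children sum to at most $\nu(X)$.

\emph{Comparing gauges.} The gauge of a child $Y$ is obtained from that of $X$ by translating each $\tilde v$ by some $c^{\theta(v)}$. Let $n_Y$ be the sum of $|w(e)|$ over $E(Y)$ in the gauge of $X$. Then
\[
\textstyle\sum_{uv\in E(Y)}|\theta(u)-\theta(v)|\le n_Y+\nu(Y)\le2n_Y .
\]
By (S2), the mean of $|\theta(h)-\theta(h')|$ over $h,h'\in\partial Y$ is at most $2\alpha n_Y/\delta(Y)$. After adding a suitable constant to $\theta$, we get $\sum_{h\in\partial Y}|\theta(h)|\le2\alpha n_Y$.

\emph{Assembling.} Nest the annuli of the children with their seams aligned. Extend all $M$ stubs outwards alongside the seam into a new collar. In the collar, let each stub $h$ make $|\theta(h)|$ full turns to compensate for the change of gauge. Let one stub of each deleted edge $e$ make $|w(e)|$ more turns. Each turn is made on a circle of its own. Finally, join the two stubs of each deleted edge and lead the remaining stubs to the outer boundary, without crossing the seam.

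There are at most $2\alpha\nu(X)$ turns. Summing over the recursion, the width is $O(\alpha L\nu(X))$. The assembly creates $O(M^2+M\alpha L\nu(X))$ crossings, which is $O(L^7b(X))$ by~\eqref{eq:M}. The pieces on each of the $O(L)$ levels are vertex-disjoint, and the lemma follows. \qed
\end{proof}

\head{Witnesses.}
Consider a partition of $V(G)$ into stable pieces, each with its own gauge. The edges that lie in no piece are \textbf{links}. The \textbf{quotient} has a vertex for each piece, the labeled links as edges, and an extra loop with label $c$ at each piece with $\nu>0$. A \textbf{witness} for $h\in\partial X$ is a pair of closed walks at $X$ in the quotient whose labels do not commute. Each of the two walks may use every link at most twice, and extra loops at most once in total.

\begin{lemma}\label{lem:wit}
In polynomial time, one can either find a partition into stable pieces with fewer links, or assign a witness to every half-edge of every link so that each link lies in $O(L^2)$ witnesses.
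\end{lemma}
\begin{proof}
Choose $r=O(L)$ with $1.01^r>2|E(G)|$. We work in rounds. Let $W$ be the set of half-edges that have no witness at the start of a round. A link is \emph{full} once it lies in $100(4r+2)$ witnesses of this round.

For each $h\in W$ in turn, consider the ball of radius $r$ around its piece in the quotient without the full links. Take a breadth-first search tree. Each edge of the ball, extra loops included, defines with the tree a closed walk at the root of length at most $2r+1$. If two of these walks have noncommuting labels, assign them to $h$. Otherwise $h$ \emph{fails}, and by (F2) the closed walks of the ball generate a cyclic group. At most $|W|/100$ links become full. If at most half of $W$ fails in every round, then we finish in $O(L)$ rounds, with the second outcome.

Suppose that more than half of $W$ fails. Remove the full links. Define the volume of a set of pieces as the sum of their values $\delta$. While a piece with a failed half-edge remains, take the smallest ball around it in the remaining graph for which the number of links leaving the ball is at most $1/100$ of its volume, and remove that ball. The volume grows by a factor of $1.01$ with each rejected radius, so the radius is at most $r$. Hence the ball lies in the one examined at the time of the failure. Its pieces and its non-full links therefore form a single piece.

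Let $V\ge|W|/2$ be the total volume of the removed balls. The new pieces have total boundary size at most $2V/100+2|W|/100\le0.06V$. After \textsf{Stabilize}, this size is at most $0.24V<V$. So the number of links has decreased. \qed
\end{proof}

\head{Measures.}
Assume that witnesses have been assigned, and let $X$ be a piece with $\delta>0$. Put $K=100\lceil\nu/\delta\rceil$. Choose an integer $i\in[-K,K]$ and a half-edge $h\in\partial X$ uniformly at random. Choose independent \textbf{letters} $z_1,z_2,\dots$ uniformly from the two labels of the witness of $h$. By (F2),
\begin{equation}\label{eq:free}
\text{given $i$ and $h$, the product $c^iz_1\cdots z_s$ is uniform on $2^s$ elements of $\Pi$.}
\end{equation}
Let $\mu_X$ be the distribution of the limit of $c^iz_1\cdots z_s\,o$ as $s\to\infty$, where $o\in\DD$ is any point.

\begin{lemma}\label{lem:sample}
The limit exists almost surely and lies on the circle, and $\mu_X$ has no atoms. In randomized polynomial time, one can find five polygon vertices that, with high probability, cut the circle into arcs of $\mu_X$-measure at least $1/6$.
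\end{lemma}

\begin{quote}\textsf{Placement}.
(1) For each piece $X$ with $\delta>0$, choose a generic point $p$ in the inner pentagon of the five points from Lemma~\ref{lem:sample}. Let $q_X$ be the hyperbolic midpoint of $p$ and $cp$.
(2) If $\nu=0$, insert the drawing from Lemma~\ref{lem:annulus}, which has width zero, in a small disk at $q_X$. If $\nu>0$, the \textbf{ring} of $X$ is the orbit $\{c^tq_X\}$. Lay the annulus along one period of the ring, so that all vertices, crossings, and stub ends lie near $q_X$, and the strands through the seam run in parallel along the ring.
(3) Draw each link from $X$ to $Y$ with label $g$ along the segment from $q_X$ to $gq_Y$, and join it to its stubs.
(4) Draw each piece with $\delta=0$ in a small empty disk if $c=1$, along a short horocycle that meets nothing else if $c$ is parabolic, and along the axis of $c$ otherwise.
(5) Project to $\DD/\Pi$.
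\end{quote}

Links with the same segment, and pieces with the same closed geodesic, are drawn side by side. A link whose segment is a point is a small loop. The generic choice in (1) rules out all other overlaps. Every edge gets its prescribed label, so the drawing is homotopic to $\lambda$.

\head{Main Algorithm.} The steps above combine as follows.

\smallskip
\begin{algorithm}[H]\DontPrintSemicolon
\textbf{Algorithm 1.} \KwIn{$(G,H,\lambda)$}
Let every vertex of $G$ be a piece, and every edge a link\;
\While{Lemma~\ref{lem:wit} returns a partition with fewer links}{adopt that partition\;}
Draw every piece by Lemma~\ref{lem:annulus}\;
\Return{the drawing produced by \textsf{Placement}}
\end{algorithm}

\head{Counting Crossings.}
We assume that the sampling in Lemma~\ref{lem:sample} succeeded. We first realize walks in the quotient by trails in $D$. A \textbf{passage} through $X$ is a request for a trail in $X$ from $h\in\partial X$ to $h'\in\partial X$ with a given winding $i\in[-K,K]$.

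\begin{lemma}\label{lem:pass}
Every passage can be realized by a random trail of length poly so that the following holds. If each half-edge is, in expectation, an end of at most $\kappa$ passages of a random family, then their independent realizations have load $O(\kappa\alpha^2)$.
\end{lemma}
\begin{proof}
Use (S2) to go along simple paths from $h$ to a uniform element of $\partial X$, and then to $h'$. Call this walk $P$. These walks have total load $O(\kappa\alpha)$, and so the expected sum of the values $|w(P)|$ in $X$ is $O(\kappa\alpha\nu)$. If $\nu=0$, we are done.

Otherwise, sample an independent $Z$ by~\eqref{eq:marks} and Lemma~\ref{lem:wind}. It has load $O(\alpha/\delta)$ and at least $K/100$ circles. Walking along $Z$ and back, and inserting some of its circles in either direction, realizes any winding of absolute value at most $K/100$. Go from $h'$ to the start of $Z$ using (S2) and (S3), correct the winding by $O(1+|w(P)|/K)$ such tours, and return the same way. The connecting walks have total load $O(\kappa\alpha)$. The tours have total load $O(\alpha/\delta)\cdot O(\kappa\delta+\kappa\alpha\nu/K)=O(\kappa\alpha^2)$. \qed
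\end{proof}

Next we define two kinds of \textbf{objects}, each with a measure on the circle. A lifted link from $gq_X$ to $g'q_Y$ is an object with measure $\frac12(g\mu_X+g'\mu_Y)$. For each piece drawn along an axis, fix $\nu$ circles of its tight cycles in $D$. Every lift of such a circle to $\DD$ is an object, called a \textbf{line}. It has the same two endpoints as a translate of the axis, and its measure gives $1/2$ to each of them. Two objects, possibly equal, are \textbf{close} if some point is deep for both and they are not lines with the same endpoints.

\begin{lemma}\label{lem:close}
The ordered close pairs form $O(L^{14}b(G))$ orbits under $\Pi$.
\end{lemma}
\begin{proof}
We give each object a \emph{certificate}, which is a trail in the lift of $D$ to $\DD$. A line is its own certificate. The certificate of a link consists of the link and two independent rays. To generate a ray, choose an end of the link uniformly, say at $X$, and sample $i,h,z_1,z_2,\dots$ as in the definition of $\mu_X$. Take a passage of winding $i$ to $h$. Then follow the closed walks with labels $z_1,z_2,\dots$, using passages to get from $h$ to the first link, between consecutive links, and back to $h$. An extra loop makes the winding of its passage $\pm1$, and the other passages have winding $0$.

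The ray stays within bounded distance of the points $c^iz_1\cdots z_s\,o$. So the two limit points form a random chord for the measure of the link. Curves in a disk with alternating endpoints meet. By Lemma~\ref{lem:chord}, independent certificates of a close pair therefore share a node with probability at least $p_0$. Two close lines always do.

\emph{Truncation.} Call the part of a ray that realizes $z_s$ its $s$-th part. The link and the first passage are part~$0$. Each part has length poly. Fix a lifted node, and condition on $i$, $h$, and the trail in $D$ that realizes $z_s$. Then only poly many values of $c^iz_1\cdots z_{s-1}$ make the $s$-th part visit that node. By~\eqref{eq:free}, the $s$-th part of a ray meets the $t$-th part of an independent ray with probability at most $\mathrm{poly}\cdot2^{-\max(s,t)}$.

The $s$-th part meets a given line only if $z_1\cdots z_{s-1}$ lies in one of poly many cosets of a cyclic group. Each coset contains $O(s)$ of these words. Indeed, the quotient of two of them has length at most $2s$ in the free group on the two letters, and a cyclic subgroup of that group has at most $4s+1$ elements of such length. So the probability is at most $\mathrm{poly}\cdot s2^{-s}$.

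Summing these bounds shows that we may cut every ray after $O(L)$ letters and still have meeting probability at least $p_0/2$ for every close pair.

\emph{Load.} Take one truncated certificate for each link of $G$, and one period for each orbit of lines. Every witness is chosen by one ray in expectation. By Lemma~\ref{lem:wit}, each link is traversed $O(L^3)$ times and each half-edge is an end of $O(L^3)$ passages, in expectation. The lines have load at most one. By Lemma~\ref{lem:pass}, the family has load $O(L^7)$ in $D$.

Now take two independent copies of this family. A pair of visits to the same node of $D$, one from each copy, determines a single orbit of pairs of objects. Consequently, $p_0/2$ times the number of orbits of close pairs is at most $\sum_zO(L^7\deg z)^2=O(L^{14}b(G))$. \qed
\end{proof}

\begin{lemma}\label{lem:cor}
Algorithm~1 creates $O(L^{20}b(G))$ crossings.
\end{lemma}
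\begin{proof}
The annular drawings contribute $O(L^8b(G))$. Call the lifted link segments, rings, and axes \emph{curves}. A link has thickness one, and the thickness of a ring or an axis is the width of its piece. A link segment \emph{owns} its link, a ring owns all lifted links attached to it, and an axis owns the corresponding $\nu$ lines. Each object has at most three owners.

We claim that every point of a curve of thickness $t$ is deep for $\Omega(t/L^3)$ objects that the curve owns. For an axis, this follows from Lemma~\ref{lem:annulus}.

Consider a ring. Put $p_j=c^jp$ and $q_j=c^jq_X$. The measures $c^j\mu_X$ and $c^k\mu_X$ differ by at most $|j-k|/(2K+1)$ in total variation. Since $p$ has depth at least $1/6$ for $\mu_X$, the point $p_j$ has depth at least $1/12$ for $c^k\mu_X$ whenever $|j-k|\le K/6$.

The reflection that exchanges $p_j$ and $p_{j+1}$ preserves the ring, so the ring is tangent to the segment $p_jp_{j+1}$ at $q_j$. In the Klein model the ring is an arc of an ellipse. Its part between $q_j$ and $q_{j+1}$ thus lies in the triangle $p_jp_{j+1}p_{j+2}$. By convexity, this part has depth at least $1/12$ for $c^k\mu_X$ whenever $|j-k|\le K/6-2$. It is therefore deep for all links attached at these points $q_k$. There are $\Omega(\delta K)=\Omega(\nu)$ such links, and the ring has thickness $O(L^3\nu)$.

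In particular, $q_X$ has depth at least $1/12$ for $\mu_X$, and this also holds if $\nu=0$. So both ends of a link segment are deep for the link, and hence so is the whole segment. This proves the claim.

By (F3), two curves of thicknesses $t$ and $t'$ that meet cause $O(tt')$ crossings. This includes the crossings near $q_X$ needed to join the links to their stubs. Coinciding axes cause none, and we disregard such pairs. Every other ordered pair of curves that meet has a trivial stabilizer in $\Pi$. By the claim, it owns $\Omega(tt'/L^6)$ close pairs of objects, and each close pair is owned by at most nine pairs of curves. Lemma~\ref{lem:close} completes the proof. \qed
\end{proof}

\head{Running Time.}
The while loop has at most $|E(G)|$ iterations, and every step of \textsf{Stabilize} deletes an edge. The gauge of each piece is computed afresh from a spanning tree and a minimum-cost circulation, so all labels have length poly. By (F1), every link segment and every period of a ring meets poly many polygons. The curves are lines and conics whose coefficients are algebraic numbers of bounded degree and polynomial bit length. Their arrangement can thus be computed in polynomial time. Together with Lemma~\ref{lem:cor}, this proves Theorem~\ref{thm:main}.

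\section{Maps without Spurs}
\label{sec:spur}

We now prove Theorem~\ref{thm:spur}. Since $\lambda$ has no spurs, every component of $\tilde G$ maps injectively into the tree $\tilde H$. A \textbf{branch vertex} has degree at least three. A \textbf{chain} is a maximal path in $\tilde G$ whose inner vertices have degree two. As there are no leaves, a chain either joins two branch vertices or is a two-way infinite lift of a cycle component of $G$.

For a branch vertex $x\in\tilde G$, let $\mu_x$ be the distribution of the limit of a uniform nonbacktracking walk from $x$. The walk branches infinitely often, so $\mu_x$ has no atoms.

\begin{lemma}\label{lem:point}
One can find in polynomial time a point in the interior of the polygon of $x$ that has depth at least $1/12$ for $\mu_x$.
\end{lemma}
\begin{proof}
Let $d=\deg x$. Then $d$ sides of the polygon cut off arcs of measure $1/d$ each. If $d\ge5$, some five vertices of the polygon cut the circle into arcs of measure at least $\lfloor d/5\rfloor/d\ge1/9$. Take a point in their inner pentagon.

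If $d\le4$, follow three of the chains at $x$ to their other ends. There we find polygon vertices $\xi_1,\xi_2,\xi_3$ that split the three corresponding arcs into parts of measure at least $1/(3d)$. Take a point interior to both the triangle $\xi_1\xi_2\xi_3$ and the polygon of $x$. A closed halfplane containing it contains some $\xi_j$ and some vertex of the polygon of $x$, and hence one of these parts. \qed
\end{proof}

\head{Construction.}
Place the branch vertices at such points, equivariantly and generically. Draw each finite chain as a segment. The segment passes through exactly the prescribed polygons, and we put the inner vertices of the chain on it.

A cycle component has a label $c^k$, where $k\ge1$ and $c$ is not a proper power. Draw it with $k-1$ crossings in a thin annulus along the closed geodesic of $c$, or along a short horocycle if $c$ is parabolic. Annuli along the same curve lie side by side. The result is a perturbation of $\lambda$.

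\head{Analysis.}
Let $D$ now be an optimal perturbation. The $k-1$ crossings of a cycle in its annulus are unavoidable~\cite{HS}, so crossings of this kind total at most $\crn_1(\lambda)$. Two chains in the same component of $\tilde G$ share a polygon only if they have a common end there, so they do not cross. Every remaining crossing corresponds to an orbit of pairs $(A,B)$ of chains in different components whose segments or axes cross. Such chains share a cluster of $\tilde H$, and the pair has a trivial stabilizer.

For a finite chain $A$, let $T_A$ consist of $A$ and two independent nonbacktracking rays, each from a uniformly chosen end of $A$. For an infinite chain, let $T_A=A$. By Lemmas~\ref{lem:chord} and~\ref{lem:point}, if $A$ and $B$ cross in our drawing, then $T_A$ and $T_B$ meet in the lift of $D$ with probability at least $p_0$. They have no common vertex, so they meet at a crossing of $D$.

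It therefore suffices to prove the following for each crossing of $D$, with a fixed lift that lies on chains $A_0$ and $B_0$:
\begin{equation}\label{eq:sum}
\sum_{A,B\text{ sharing a cluster}}\Pr[A_0\subset T_A]\cdot\Pr[B_0\subset T_B]=O(1).
\end{equation}
Extend $A_0$ and $B_0$ in both directions by independent nonbacktracking walks, to paths $P$ and $Q$. If $v_1,\dots,v_j$ are the branch vertices between $A$ and $A_0$, then
\[
\Pr[A_0\subset T_A]\le\prod_{i=1}^j\frac1{\deg v_i-1}=\Pr[A\subset P].
\]
So the sum in~\eqref{eq:sum} is at most the expected number of pairs of chains $A\subset P$ and $B\subset Q$ that share a cluster.

The images of $P$ and $Q$ in $\tilde H$ intersect in a path through the cluster of the crossing. The number of pairs is $O(1+J)$, where $J$ counts the clusters of this path at which $P$ or $Q$ has a branch vertex. Move away from the crossing in either direction. At each such cluster, the two paths separate with probability at least $1/2$. Hence $J$ has expectation at most five. This proves~\eqref{eq:sum} and Theorem~\ref{thm:spur}.

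\section{Conclusions}
\label{sec:con}

Up to the additive term $\sum_v\deg^2v$, the least number of crossings in a homotopy class can be approximated within a polylogarithmic factor on every orientable surface with boundary (Theorem~\ref{thm:main}). For simplicial maps without spurs or leaves, optimal perturbations can be approximated within a constant factor (Theorem~\ref{thm:spur}).

Three questions are not settled here. Can the additive term be removed? It arises because our certificates may meet at vertices as well as at crossings. Does Theorem~\ref{thm:main} extend to closed surfaces? The torus has no circle at infinity and needs a different placement rule. Finally, can $\crn_1(\lambda)$ be computed exactly in polynomial time under the hypotheses of Theorem~\ref{thm:spur}?

\appendix
\section{Omitted Proofs}

\noindent\textbf{Lemma~\ref{lem:stab}.} \emph{\textsf{Stabilize}$(X)$ returns stable pieces that partition $V(X)$ and whose boundaries have total size at most $4\delta(X)$.}

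\begin{proof}
Put $\hat\nu=\max(\nu,1/2)$ and $\Phi=\delta\cdot(\delta\hat\nu)^{1/L}$. Since $\delta\hat\nu\le2^L$, every piece satisfies $\delta/2\le\Phi\le2\delta$. So it suffices to show that no step increases the sum of $\Phi$ over all pieces.

For each step we find $t\in(0,1]$ with two properties: the new pieces have total boundary size at most $(1+2\eps t)\delta$, and each new piece has $\delta'\hat\nu'\le(1-t/4)\delta\hat\nu$. Their total potential is then at most $(1+2\eps t)(1-t/(4L))\Phi\le\Phi$.

Step (1) deletes fewer than $\eps\delta$ edges and at least halves $\hat\nu$, so $t=1$ works.

In steps (2) and (3), let $(A,B)$ be the cut of $X^\circ$. Let $a$ and $u$ be the fractions of the boundary and of the marks that lie in $A$, with $u=0$ if there are no marks. Name the sides so that $a\le1/2$, and put $t=\max(a,u)$. In step (2), the cut has at most $O(L)(\delta/\alpha)a$ edges. In step (3), it has fewer than $(\delta/\alpha)|a-u|$ edges, by the max-flow min-cut theorem. Both bounds are at most $\eps t\delta$. So each side gains at most $\eps t\delta$ boundary half-edges, which gives the first property.

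A new piece in $A$ has $\delta'\le(1/2+\eps)\delta\le(1-t/4)\delta$ and $\hat\nu'\le\hat\nu$. A new piece in $B$ has $\delta'\le(1-a+\eps t)\delta$ and $\hat\nu'\le\max(1-u,1/2)\hat\nu\le(1-u/2)\hat\nu$. Finally, $(1-a+\eps t)(1-u/2)\le1-t/4$, both for $t=a$ and for $t=u$. \qed
\end{proof}

\noindent\textbf{Lemma~\ref{lem:sample}.} \emph{The limit exists almost surely and lies on the circle, and $\mu_X$ has no atoms. In randomized polynomial time, one can find five polygon vertices that, with high probability, cut the circle into arcs of $\mu_X$-measure at least $1/6$.}

\begin{proof}
Follow the word $c^iz_1z_2\cdots$ in $\tilde H$ from a base cluster. The factor $c^i$ and each letter trace walks with at most $\ell=\mathrm{poly}$ clusters. By~\eqref{eq:free}, the $s$-th letter visits a given cluster with probability $O(\ell2^{-s})$. So almost surely every cluster is visited finitely often, and the walk converges to an end of $\tilde H$.

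This end lies behind a given cluster at distance $R$ only if some letter with $s\ge R/\ell-1$ visits that cluster. This has probability $O(\ell2^{-R/\ell})$. By (F1), the limit on the circle exists, and $\mu_X$ has no atoms.

Choose $R=\mathrm{poly}$ so that the last probability is at most $1/200$. The polygons at distance less than $R$ form an ideal polygon $\Omega$, each side of which cuts off an arc of measure at most $1/200$. There are $N^{O(R)}$ clusters in $\Omega$, so the walk visits $\Omega$ after its $s$-th letter with probability at most $N^{O(R)}\ell2^{-s}$. Hence poly many letters determine the side behind which the limit lies, except with exponentially small probability.

Draw poly many samples in this way and sort them around the circle. By the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability the empirical distribution estimates the measure of every arc between vertices of $\Omega$ to within $1/200$. Choose vertices of $\Omega$ next to the five empirical quintiles. The arcs between them have measure at least $1/6$. \qed
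\end{proof}

\end{document}
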